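\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Proj}{Proj}

\title[Uhlenbeck spaces of noncommutative planes]{Normality and a Torelli theorem for the Uhlenbeck spaces of noncommutative planes}
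\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Uhlenbeck moduli scheme of sheaves on any noncommutative projective plane is normal with rational singularities, in every positive rank, and that it varies flatly with the plane. For coprime rank and degree it is a Gorenstein Fano variety, crepantly resolved by the Gieseker space. We use its singularities to show that a Sklyanin plane can be reconstructed from a single moduli space of sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Calogero-Moser space and its compactifications}
Let $A^\tau$, $\tau\in\C^\times$, be the graded algebra generated by $x,y$ and a central element $z$ subject to $[x,y]=\tau z^2$. The Calogero-Moser space parametrizes locally free sheaves of rank $1$ on the noncommutative plane $\Proj A^\tau$. Finkelberg, Ginzburg, Ionov and Kuznetsov \cite{FGIK} constructed its Uhlenbeck compactification, showed that the Gieseker compactification is a small resolution of it, and computed the stalks of the IC sheaf.

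These results concern the topology of the Uhlenbeck space. Three questions about its algebraic structure were left open in \cite{FGIK}: whether it is normal, whether the Poisson structure of the Gieseker space descends to it, and whether the map between the two spaces can be defined without quivers. We answer all three affirmatively, for every noncommutative plane.

\subsection{The Uhlenbeck spaces of a noncommutative plane}
Let $A$ be a quadratic Artin--Schelter regular algebra of dimension $3$ over $\C$. The \emph{noncommutative plane} $X_A$ is given by its category of coherent sheaves $\coh X_A=\operatorname{qgr}A$. Fix integers $r,d,n$ with $0\le d<r$; they are the rank, the degree and the second Chern class.

As in \cite{FGIK}, the \emph{Uhlenbeck space} $\sU_A(r,d,n)$ is a GIT quotient of the scheme of representations of a quiver with relations, see Section~\ref{moduli}. We keep the scheme structure given by the relations. The quotient is projective and has a natural ample line bundle $H$. If $r$ and $d$ are coprime, there is also the smooth projective \emph{Gieseker space} $\sM_A(r,d,n)$ of Nevins and Stafford \cite{NS}, and a morphism
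\[\gamma\colon \sM_A(r,d,n)\to\sU_A(r,d,n).\]
The compactifications of the Calogero-Moser space are the case $A=A^\tau$, $r=1$, $d=0$.

For a commutative surface, the points of the analogous moduli space are those of the Donaldson--Uhlenbeck compactification \cite{Ta}. Its local equations along the boundary are moment map equations, so its normality can be studied through the theorems of Crawley-Boevey \cite{CB} and Gan--Ginzburg \cite{GG}; see \cite{FMOS} for rank $2$. In the noncommutative case the local equations are no longer of this form, and they depend on the plane and on the point.

The generic planes come from the \emph{Sklyanin algebras}
\[\C\langle x_0,x_1,x_2\rangle/(a\,x_ix_{i+1}+b\,x_{i+1}x_i+c\,x_{i+2}^2)_{i\in\mathbb Z/3}.\]
Their Gieseker spaces of rank $1$ are deformations of $\operatorname{Hilb}^n\PP^2$, studied in \cite{NS,Hi,LZ}. We call a Sklyanin algebra \emph{elliptic} if its point scheme is a smooth cubic curve $E$. The algebra then determines a translation $\sigma$ of $E$, and $\rho:=\sigma^3$ is not the identity \cite{ATV1}.

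\subsection{The main Theorems}

\begin{Thm}\label{main}
Let $X_A$ be any noncommutative plane and let $\sU=\sU_A(r,d,n)$.

\textup{(1)} The scheme $\sU$ is reduced and normal, and it has rational singularities.

\textup{(2)} In any family of noncommutative planes the Uhlenbeck spaces form a flat family. The polynomial $\chi(\sU,H^m)$ does not depend on $A$.

\textup{(3)} Let $r$ and $d$ be coprime and $\sU\ne\emptyset$. Then $\sU$ is an irreducible Gorenstein Fano variety with $\omega_\sU\cong H^{-3}$, and $\gamma\colon\sM\to\sU$ is a crepant resolution. In particular,
\[\sU=\Proj\bigoplus_{m\ge0}H^0(\sM,\omega_\sM^{-m}),\]
and every Poisson structure on $\sM$ descends to $\sU$.
\end{Thm}

By (2), the condition $\sU_A(r,d,n)\neq\emptyset$ does not depend on $A$, so it holds for all large $n$. The variety itself does depend on $A$, and it remembers the plane.

\begin{Thm}\label{torelli}
Let $A,A'$ be elliptic Sklyanin algebras with data $(E,\rho)$ and $(E',\rho')$. Let $r$ and $d$ be coprime, and assume one of the following:
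\begin{itemize}
\item $r\ge2$ and $\sU_A(r,d,n-2)\ne\emptyset$;
\item $r=1$, $n\ge3$, and neither $\rho$ nor $\rho'$ has order $2$.
\end{itemize}
If $\sU_A(r,d,n)$ and $\sU_{A'}(r,d,n)$ are isomorphic as abstract varieties, then $(E,\rho)\cong(E',\rho')$ and $\coh X_A\simeq\coh X_{A'}$.

The same conclusion holds if the Gieseker spaces are isomorphic or, for $r\ge2$, if the moduli spaces of stable locally free sheaves are isomorphic.
\end{Thm}

This is a noncommutative counterpart of the Torelli theorem of Mumford--Newstead and Tyurin for moduli of bundles on curves. Flatness also lets us transport information from the symmetric power $S^n\PP^2$.

\begin{Cor}\label{KE}
The Uhlenbeck compactification of the Calogero-Moser space is a K-semistable Fano variety. For a general Sklyanin algebra $A$, the variety $\sU_A(1,0,n)$ is K-polystable, and so it carries a weak K\"ahler--Einstein metric.
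\end{Cor}

The proof of Theorem~\ref{main} uses no local models. We consider the Koszul complex of the relations of the quiver, whose invariant sections have cohomology in degrees $\le0$. On the locus of torsion free sheaves this complex resolves the structure sheaf of a smooth variety, so there its cohomology lies in degrees $\ge0$. A weight computation shows that the two cohomologies agree. The computation follows Teleman's proof of the quantization theorem \cite{Te}, in the spirit of its extension to derived stacks by Halpern-Leistner \cite{HL}. It works here because the stratum with an Artin quotient of length $k$ has positive virtual codimension $kr$.

For Theorem~\ref{torelli} we read off $E$ and $\rho$ from the minimal log discrepancies of $\sU$.

\begin{Rem}
We do not prove the Torelli theorem for planes whose point scheme is a singular cubic, nor the Gorenstein property when $r$ and $d$ have a common factor. We also do not know which Sklyanin algebras, if any, have to be excluded in Corollary~\ref{KE}.
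\end{Rem}

\subsection{Organization of the paper}
Section~2 relates sheaves on $X_A$ to quiver representations and defines the moduli spaces. Section~3 contains the vanishing theorem and the proof of Theorem~\ref{main}. In Section~4 we treat Sklyanin planes and prove Theorem~\ref{torelli} and Corollary~\ref{KE}. The proof of one lemma of Section~2 is deferred to the Appendix.

\medskip\noindent\textbf{Notation.}
We write $V^\vee$ for the dual of a vector space $V$. All schemes are of finite type over $\C$.

\section{Sheaves on a noncommutative plane and quiver representations}

\subsection{Sheaves on a noncommutative plane}\label{facts}
We use the following standard facts, see \cite{ATV1,ATV2,AZ,NS}.

The algebra $A$ is a noetherian domain with Hilbert series $(1-t)^{-3}$, and $A^{\rm op}$ is again regular. The rank and degree of a sheaf are defined by its Hilbert polynomial and are additive. A sheaf of rank $0$ has nonnegative degree, and torsion free sheaves have Harder--Narasimhan filtrations for Mumford stability. There is an autoequivalence $\CF\mapsto\CF\otimes\omega$ taking $\CO(j)$ to $\CO(j-3)$, with Serre duality
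\[\Ext^i(\CF,\CF')\cong\Ext^{2-i}(\CF',\CF\otimes\omega)^\vee .\]

A sheaf $T$ is \emph{Artin of length $k$} if its Hilbert polynomial is the constant $k$. In that case $\dim\Hom(\CO(j),T)=k$ and $\Ext^{>0}(\CO(j),T)=0$ for all $j$. A simple Artin sheaf may have length greater than $1$. A torsion free sheaf $\CF$ is locally free iff $\Ext^1(T,\CF)=0$ for all Artin $T$.

Either $\coh X_A\simeq\coh\PP^2$, or $A$ has a normal element $g$ of degree $3$ such that $\operatorname{qgr}(A/g)$ is the category of coherent sheaves on a cubic divisor in $\PP^2$. It follows that \emph{every nonzero sheaf has a simple Artin quotient}. Indeed, in the second case a sheaf with nonconstant Hilbert polynomial has nonzero reduction modulo $g$.

\subsection{Quiver representations and stability}
Let $\mathbf Q$ be the quiver with vertices $1,2,3$, three arrows $1\to2$ and three arrows $2\to3$. Its representation $V=(V_1,V_2,V_3)$ is the same as a pair of maps
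\begin{equation}\label{cx}
V_1\otimes\CO(-1)\to V_2\otimes\CO\to V_3\otimes\CO(1).
\end{equation}
Vanishing of the composition amounts to $\dim A_2=6$ relations. We write $\mathbf Q_A$ for the quiver with these relations. We place \eqref{cx} in degrees $-1,0,1$ and denote its cohomology sheaves by $\CH^i(V)$.

The complex \eqref{cx} defines an equivalence between the bounded derived categories of representations of $\mathbf Q_A$ and of $\coh X_A$. The inverse is given by $R\Hom(Q,-)[1]$ for $Q=\CO(2),Q_1,\CO(1)$, where $Q_1$ is defined by the Koszul sequences
\begin{equation}\label{Q}
\begin{gathered}
0\to\CO\to\CO(1)^3\to Q_1\to0,\\
0\to Q_1\to\CO(2)^3\to\CO(3)\to0.
\end{gathered}
\end{equation}
Thus a sheaf $\CF$ corresponds to a representation, denoted $V(\CF)$, iff $\Hom(Q,\CF)=\Ext^2(Q,\CF)=0$ for these three $Q$. If $T$ is Artin of length $k$, then $T[-1]$ corresponds to a representation $W(T)$ of dimension $k\delta$, where $\delta=(1,2,1)$. The functor $W$ is exact and fully faithful.

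For dimension vectors put $\rk\beta=\beta_2-\beta_1-\beta_3$ and $\deg\beta=\beta_1-\beta_3$. The Euler form of $\mathbf Q_A$ is
\[\chi(\beta,\beta')=\textstyle\sum_i\beta_i\beta'_i-3\beta_1\beta'_2-3\beta_2\beta'_3+6\beta_1\beta'_3 ,\]
so that
\begin{equation}\label{euler}
\chi(\beta,\delta)=\chi(\delta,\beta)=-\rk\beta .
\end{equation}
The dimension vector attached to $(r,d,n)$ is
\[\alpha=\big(n-d(d-1)/2,\ 2n-d^2+r,\ n-d(d+1)/2\big),\]
and the polarization is $\theta=(-r-d,\,d,\,r-d)$. In other words, $\theta(\beta)=d\rk\beta-r\deg\beta$.

A representation $V$ of $\mathbf Q$ is \emph{semistable} if $\theta(V)=0$ and $\theta(V')\ge0$ for all $V'\subset V$. Semistable representations form an abelian category of finite length, whose simple objects are called \emph{stable}. A dimension vector with $\theta(\beta)=\rk\beta=0$ is a multiple of $\delta$.

The next lemma is proved in the Appendix.

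\begin{Lem}\label{ss}
\textup{(1)} If $T$ is Artin, then $W(T)$ is semistable. It is stable if $T$ is simple.

\textup{(2)} If $V$ is a semistable representation of $\mathbf Q_A$, then $\CH^{-1}(V)=0$ and $\CH^1(V)$ is Artin. If $\CH^1(V)\ne0$, then $V$ surjects onto $W(P)$ for a simple Artin sheaf $P$.

\textup{(3)} If $V$ is as in \textup{(2)} and $\CH^1(V)=0$, then $V=V(\CF)$ for a torsion free Mumford semistable sheaf $\CF$.
\end{Lem}

In particular, a stable representation of $\mathbf Q_A$ either has positive rank or equals $W(P)$ for a simple Artin sheaf $P$.

\subsection{Moduli spaces}\label{moduli}
Fix vector spaces $V_i$ of dimensions $\alpha_i$, let $G=\prod\mathrm{GL}(V_i)$, and put
\[\sN=\Hom(V_1,V_2)^3\oplus\Hom(V_2,V_3)^3,\qquad \sL=\Hom(V_1,V_3)^6 .\]
The relations define a $G$-equivariant map $s\colon\sN\to\sL$. Let $\sR=s^{-1}(0)$ be its zero scheme. At a point $V\in\sR$, the complex $\fg\to\sN\xrightarrow{ds}\sL$ computes $\Ext^\bullet(V,V)$.

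By King \cite{K}, there is a good quotient $\pi\colon\sN^{ss}\to\sB$ with $\sB$ projective. Its points are direct sums of stable representations of $\mathbf Q$. The stabilizer of such a sum acts trivially on $\bigotimes(\det V_i)^{\theta_i}$, so this character descends to an ample line bundle $H$ on $\sB$. The Uhlenbeck space is the closed subscheme
\[\sU=\sU_A(r,d,n)=\sR^{ss}/\!/G\subset\sB .\]
Note that $\sB$ and $H$ do not depend on $A$.

Let $\sR^+\subset\sR^{ss}$ be the open subscheme of representations with no quotient of dimension $k\delta$, $k>0$.

\begin{Lem}\label{smooth}
The map $s$ is smooth at every point of $\sR^+$.
\end{Lem}
\begin{proof}
By Lemma~\ref{ss}, such a point is $V(\CF)$ with $\CF$ torsion free and Mumford semistable. The cokernel of $ds$ is $\Ext^2(\CF,\CF)=\Hom(\CF,\CF\otimes\omega)^\vee$. It vanishes because $\CF\otimes\omega$ is semistable of smaller slope.
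\end{proof}

Suppose $r$ and $d$ are coprime. Then the rank of each stable factor of $V\in\sR^{ss}$ is divisible by $r$, so exactly one factor has positive rank. Hence a proper nonzero subrepresentation with $\theta=0$ has dimension $k\delta$ or $\alpha-k\delta$ with $k>0$. Choose $\theta'$ with $\theta'(\alpha)=0<\theta'(\delta)$. For small $\varepsilon>0$, the set $\sR^+$ is both the stable and the semistable locus of $\theta+\varepsilon\theta'$. The Gieseker space is $\sM=\sR^+/G$, cf.\ \cite{NS,FGIK}. It is smooth and projective of dimension $1-\chi(\alpha,\alpha)$, the map $\sR^+\to\sM$ is a principal $G/\C^\times$-bundle, and $\gamma$ is induced by the inclusion $\sR^+\subset\sR^{ss}$.

\section{The singularities of the Uhlenbeck space}

In this section $r$ and $d$ are not assumed coprime unless we say so.

\subsection{A stratification}
We stratify a neighborhood of $\sR^{ss}$ in the smooth variety $\sN^{ss}$.

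Let $\sB^\circ\subset\sB$ be the set of points all of whose stable factors have nonnegative rank. Its complement is the union of the images of the direct sum maps $\sB(\beta)\times\sB(\alpha-\beta)\to\sB$ over the finitely many $\beta$ with $\theta(\beta)=0$ and $\rk\beta<0$. So $\sB^\circ$ is open, and it contains $\sU$ by Lemma~\ref{ss}. Fix an affine open subset $\sB'\subset\sB^\circ$. Then $N=\pi^{-1}(\sB')$ is affine.

Let $V\in N$. In the category of semistable representations, all subquotients of $V$ have nonnegative rank. Hence the subobjects $V'$ with $\rk(V/V')=0$ are closed under intersection, and there is a smallest one, $V^+$. It has no nonzero quotient of rank $0$ in this category, and therefore
\begin{equation}\label{hom}
\Hom(V^+,V/V^+)=0 .
\end{equation}
Let $S_k\subset N$ be the set of $V$ with $\dim V/V^+=k\delta$, and put $N_{\le k}=\bigcup_{j\le k}S_j$. The set $N_{\le k}$ is open, since having a subrepresentation of given dimension is a closed condition. Clearly $S_0\cap\sR=N\cap\sR^+$.

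Fix $k>0$ with $S_k\ne\emptyset$. Choose decompositions $V_i=V'_i\oplus V''_i$ with $\dim V''=k\delta$. Let $\lambda\colon\C^\times\to G$ act with weight $1$ on $V'$ and weight $0$ on $V''$. Its weights on $\fg,\sN,\sL$ are $-1,0,1$, and we denote the weight spaces by subscripts. Weight $-1$ corresponds to maps from $V'$ to $V''$. Let $G_{\ge0}\subset G$ be the stabilizer of $V'$. Put
\[Y=(\sN_0\oplus\sN_1)\cap N_{\le k},\qquad Y_0=\sN_0\cap N_{\le k}.\]

\begin{Lem}\label{strata}
We have $Y=Y_0\times\sN_1$. The action map $G\times_{G_{\ge0}}Y\to N_{\le k}$ is a closed embedding with image $S_k$.
\end{Lem}
\begin{proof}
A point of $\sN_0\oplus\sN_1$ is a representation $V$ with the subrepresentation $V'$. It lies in $N$ iff $V'\oplus V/V'$ does. In that case it lies in $N_{\le k}$ iff $V'$ has no nonzero semistable quotient of rank $0$. Both conditions depend only on the component in $\sN_0$, which proves the first claim.

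The action map is proper, and its fiber over $V$ is the Grassmannian of subrepresentations of dimension $\alpha-k\delta$. Any such subrepresentation contains $V^+$. So the fiber is empty for $V\in N_{\le k-1}$ and is the single point $V^+$ for $V\in S_k$. Its tangent space at that point vanishes by \eqref{hom}. A proper, injective and unramified morphism is a closed embedding.
\end{proof}

Thus $S_k$ is smooth of codimension $c=\dim\sN_{-1}-\dim\fg_{-1}$. By \eqref{euler},
\begin{equation}\label{key}
\dim\sL_{-1}-c=\chi(\alpha-k\delta,\,k\delta)=-kr<0 .
\end{equation}

\subsection{The vanishing theorem}
Let $\CK^\bullet$ be the Koszul complex of $s$, with terms $\CK^{-j}=\Lambda^j\sL^\vee\otimes\CO_\sN$.

\begin{Lem}\label{weights}
For all $j$, restriction gives an isomorphism
\[R\Gamma(N,\CK^{-j})^G\cong R\Gamma(S_0,\CK^{-j})^G .\]
\end{Lem}
\begin{proof}
It suffices to show that $R\Gamma_{S_k}(N_{\le k},\CK^{-j})^G=0$ for each $k>0$. The only nonzero local cohomology sheaf along $S_k$ is in degree $c$. Its filtration by the order of the pole is exhaustive, with quotients
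\[\mathcal G_i=\operatorname{Sym}^i\nu\otimes\det\nu\otimes\Lambda^j\sL^\vee,\qquad i\ge0,\]
where $\nu$ is the normal bundle of $S_k$. By Lemma~\ref{strata},
\[R\Gamma(S_k,\mathcal G_i)^G=R\Gamma\big(G_{\ge0},R\Gamma(Y,\mathcal G_i)\big).\]

On $Y$ we have an exact sequence $0\to\fg_{-1}\otimes\CO\to\sN_{-1}\otimes\CO\to\nu\to0$ of $\lambda$-equivariant bundles. So $\det\nu$ is the trivial bundle of weight $-c$. The weights of $\Lambda^j\sL^\vee$ are at most $\dim\sL_{-1}$. By \eqref{key}, the sheaf $\mathcal G_i|_Y$ is therefore a quotient of a trivial bundle with strictly negative weights.

The projection $Y\to Y_0$ is affine, $\lambda$ acts trivially on $Y_0$, and the functions on $\sN_1$ have nonpositive weights. Hence all weights of $H^\bullet(Y,\mathcal G_i)$ are negative. The unipotent radical of $G_{\ge0}$ has Lie algebra $\fg_1$, so its cohomology with these coefficients is a subquotient of $\Lambda^\bullet\fg_1^\vee\otimes H^\bullet(Y,\mathcal G_i)$. This space also has only negative weights. As $\lambda$ lies in the Levi subgroup, there are no invariants.
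\end{proof}

\begin{Prop}\label{vanishing}
\textup{(1)} The complex $(\pi_*\CK^\bullet)^G$ of coherent sheaves on $\sB$ is a resolution of $\CO_\sU$.

\textup{(2)} For the projection $p\colon\sR^+\to\sU$, the natural map $\CO_\sU\to(Rp_*\CO_{\sR^+})^G$ is an isomorphism.
\end{Prop}
\begin{proof}
The complex $\CK^\bullet$ is exact outside $\sR$. Hence $(\pi_*\CK^\bullet)^G$ is exact outside $\sU$, and we may work over an affine open $\sB'\subset\sB^\circ$. By Lemma~\ref{smooth}, the restriction of $\CK^\bullet$ to $S_0$ is a resolution of $\CO_{N\cap\sR^+}$. So Lemma~\ref{weights} gives a quasi-isomorphism
\[\Gamma(N,\CK^\bullet)^G\cong R\Gamma(N\cap\sR^+,\CO)^G .\]
The left side has cohomology in degrees $\le0$, and the right side in degrees $\ge0$. Thus both are concentrated in degree $0$. Since $G$ is reductive, the cohomology of the left side in degree $0$ is $\CO(N\cap\sR)^G=\CO(\sB'\cap\sU)$.
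\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(1) Let $U\subset\sU$ be a connected affine open subset. By Proposition~\ref{vanishing}(2) we have $\CO(U)=\CO(p^{-1}U)^G$. As $G$ is connected, the smooth scheme $p^{-1}U$ is connected. So $\CO(p^{-1}U)$ is an integrally closed domain, and the same holds for its ring of invariants. Hence $\sU$ is reduced and normal.

Kov\'acs \cite[Theorem 1]{Ko} proved that if $f\colon Z\to U$ is a morphism of complex varieties, $Z$ has rational singularities, and $\CO_U\to Rf_*\CO_Z$ has a left inverse in the derived category, then $U$ has rational singularities. For $f=p$, a left inverse is given by the projection to $G$-invariants. (One may take $f$ proper, since the left inverse passes by restriction to a smooth compactification of $p^{-1}U$ over $U$.)

(2) A family of planes over a base $S$ is given, locally on $S$, by a map $s\colon\sN\times S\to\sL$. Its Koszul complex gives a bounded complex on $\sB\times S$ whose terms are the pullbacks of $(\pi_*\CK^{-j})^G$. These terms are flat over $S$. The cohomology in degree $0$ is the structure sheaf of the relative Uhlenbeck space, and its formation commutes with base change. By Proposition~\ref{vanishing}(1), the restriction of the complex to each closed fiber is exact in negative degrees. The local criterion of flatness shows that the cohomology in degree $0$ is flat over $S$. Moreover,
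\[\chi(\sU,H^m)=\sum_j(-1)^j\chi\big(\sB,(\pi_*\CK^{-j})^G\otimes H^m\big),\]
and the right side does not involve $A$.

(3) Now Proposition~\ref{vanishing}(2) reads $R\gamma_*\CO_\sM=\CO_\sU$. In particular, $\gamma$ is surjective with connected fibers. By Lemma~\ref{smooth}, the line bundle $\omega_\sM^{-1}$ is associated with the character
\[\det\sN\otimes(\det\sL)^{-1}=(\det V_1)^{6\alpha_3-3\alpha_2}(\det V_2)^{3\alpha_1-3\alpha_3}(\det V_3)^{3\alpha_2-6\alpha_1}.\]
The vector of exponents is $3\theta$, so $\omega_\sM=\gamma^*H^{-3}$.

A general fiber of $\gamma$ over any component of $\sU$ is thus a connected smooth projective variety with trivial canonical bundle. By generic base change, its structure sheaf has no higher cohomology. By Serre duality, it is a point. Therefore $\gamma$ is birational. Since $\sU$ has rational singularities, it is Cohen--Macaulay and $\omega_\sU=\gamma_*\omega_\sM=H^{-3}$. So $\sU$ is Gorenstein, $\gamma$ is crepant, and each component of $\sU$ is a Fano variety with canonical singularities.

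By Kawamata--Viehweg vanishing, the number of components is $\chi(\CO_\sU)$. By (2) it can be computed on the commutative plane, where $\sM$ is irreducible \cite{DLP}. The last two assertions follow from $\gamma_*\CO_\sM=\CO_\sU$ and the ampleness of $H$. \qed

\medskip
For the commutative plane, (3) identifies $\sU(1,0,n)$ with the anticanonical model of $\operatorname{Hilb}^n\PP^2$, which is $S^n\PP^2$.

\section{Sklyanin planes}

\subsection{The fibers of the resolution}
Let $A$ be an elliptic Sklyanin algebra. Its Artin sheaves of length $1$ are the point sheaves $\CO_p$, $p\in E$. Replacing $\rho$ by its inverse if necessary, we have $\CO_p\otimes\omega=\CO_{\rho p}$. Simple Artin sheaves of length $m>1$ exist only if $\rho$ has order $m$ \cite{ATV2,A}. Serre duality and $\chi(\delta,\delta)=0$ give
\begin{equation}\label{ext}
\begin{aligned}
\Ext^2(\CO_p,\CO_q)\ne0&\iff q=\rho p,\\
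\Ext^1(\CO_p,\CO_q)\ne0&\iff q\in\{p,\rho p\}.
\end{aligned}
\end{equation}
We call $p$ and $q$ \emph{linked} if $q=\rho^{\pm1}p$.

Fix coprime $r,d$ and write $\sU^n=\sU_A(r,d,n)$. A representation $V(\CF)\in\sR^+$ is stable iff $\Hom(W(T),V(\CF))=\Ext^1(T,\CF)$ vanishes for all Artin $T$, that is, iff $\CF$ is locally free. So a point of $\sU^n$ can be written uniquely as
\[y=\CE+P_1+\dots+P_l ,\]
where $\CE$ is stable and locally free and the $P_i$ are simple Artin sheaves. Direct sum gives finite morphisms $\sU^{n-k}\times E^k\to\sU^n$.

\begin{Lem}\label{codim}
The set of points of $\sU^n$ with a simple summand of length $m$ has codimension at least $2r-1$ if $m=1$, and at least $2rm-2$ if $m>1$. In particular, locally free sheaves are dense in $\sU^n$.
\end{Lem}
\begin{proof}
If $\sU^{n-m}\ne\emptyset$, then $\dim\sU^n-\dim\sU^{n-m}=2rm$ by Theorem~\ref{main}(3) and \eqref{euler}. The sheaves of length $1$ form a curve. For any simple Artin sheaf $P$ we have $\dim\Ext^1(P,P)=1+\dim\Hom(P,P\otimes\omega)\le2$, so these sheaves depend on at most two parameters.
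\end{proof}

\begin{Lem}\label{fibers}
The points of $\gamma^{-1}(y)$ are in bijection with the subsheaves $\CF\subset\CE$ such that $\CE/\CF$ has composition factors $P_1,\dots,P_l$. For such an $\CF$ and a simple Artin sheaf $P$ of length $m$,
\begin{equation}\label{homdim}
\dim\Hom(\CF,P)=rm+\dim\Ext^2(\CE/\CF,P).
\end{equation}
\end{Lem}
\begin{proof}
If $V(\CF)\in\sR^+$ lies over $y$, then its only stable quotient is $V(\CE)$. The kernel has rank $0$, so it equals $W(T)$ for an Artin sheaf $T$. This gives an exact sequence $0\to\CF\to\CE\to T\to0$. The embedding is unique up to a scalar, since $\Hom(W(T),V(\CE))=0$. Conversely, such a sequence makes $\CF$ an extension of $V(\CE)$ by $W(T)$ with $\CH^1=0$, which is a point of $\sR^+$ over $y$.

By \eqref{euler} we have $\chi(\CF,P)=rm$. Serre duality shows that $\Ext^2(\CF,P)$, $\Ext^2(\CE,P)$ and $\Ext^1(\CE,P)$ vanish. Hence $\Ext^1(\CF,P)=\Ext^2(\CE/\CF,P)$, and \eqref{homdim} follows.
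\end{proof}

Put $\varphi(y)=\dim\gamma^{-1}(y)$. This function is upper semicontinuous.

\begin{Lem}\label{mld}
The function $\varphi$ depends only on the abstract variety $\sU^n$.
\end{Lem}
\begin{proof}
As $\gamma$ is crepant, a divisorial valuation has the same log discrepancy on $\sU^n$ and on $\sM$. Its center on $\sU^n$ is $y$ iff its center on $\sM$ lies in $\gamma^{-1}(y)$. On a smooth variety, the least log discrepancy of a divisor with a given center is the codimension of that center. So the minimal log discrepancy of $\sU^n$ at $y$ equals $\dim\sU^n-\varphi(y)$.
\end{proof}

\begin{Lem}\label{values}
Let $\CE$ be stable and locally free, and let $p\ne q$ be points of $E$.

\textup{(1)} $\varphi(\CE+\CO_p)=r-1$.

\textup{(2)} $\varphi(\CE+\CO_p+\CO_q)$ equals $2r-2$ if $p$ and $q$ are not linked, and is at least $2r-1$ if they are linked.

\textup{(3)} If the Artin part of $y$ has total length at least $2$, then $\varphi(y)\ge2r-2$.

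\textup{(4)} If $r=1$ and $y=\CE+\sum\CO_{p_i}$ with no two $p_i$ linked, then $\varphi(y)=0$.
\end{Lem}
\begin{proof}
(1) The fiber is $\PP\Hom(\CE,\CO_p)$.

(2) If $p$ and $q$ are not linked, then $\CE/\CF=\CO_p\oplus\CO_q$ by \eqref{ext}, and the fiber is $\PP^{r-1}\times\PP^{r-1}$. Let $q=\rho p$. The kernel $\CF'$ of a surjection $\CE\to\CO_p$ depends on $r-1$ parameters. By \eqref{homdim}, the kernel $\CF$ of a surjection $\CF'\to\CO_q$ depends on $r$ more. As $p\ne q$, the sheaf $\CF'$ is determined by $\CF$.

(3) By \eqref{homdim}, the sheaf $\CE$ has subsheaves whose quotients have any prescribed Artin composition factors. Suppose $y$ has a summand $P$ of length $m\ge2$. Choose $\CF'\subset\CE$ accounting for all other summands. The kernels of the surjections $\CF'\to P$ give $\varphi(y)\ge rm-1$.

Otherwise $y=y'+\CO_{p_1}+\CO_{p_2}$, and we choose $\CF'\subset\CE$ over $y'$. If $p_1\ne p_2$, the kernels of the surjections $\CF'\to\CO_{p_1}\oplus\CO_{p_2}$ give $\varphi(y)\ge2r-2$. The case $p_1=p_2$ follows by semicontinuity.

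(4) Any $\CF$ in the fiber is obtained from $\CE$ by taking successive kernels of surjections onto the $\CO_{p_i}$, in some order. By \eqref{ext} and \eqref{homdim}, each surjection is unique up to a scalar. So the fiber is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{torelli}}
We reconstruct the curve $E$ and the set of linked pairs from the variety $\sU^n$. By Lemma~\ref{mld} we may use the function $\varphi$.

Any morphism from a Fano variety $\sU^m$ to an elliptic curve is constant. Hence the projection $\sU^m\times E\to E$ is the Albanese morphism, and it is determined by the variety $\sU^m\times E$. This variety is normal and irreducible by Theorem~\ref{main}.

\smallskip
\emph{The case $r\ge2$.} Here $0<r-1<2r-2$. By Lemma~\ref{values}(1),(3), the set $\{\varphi=r-1\}$ consists exactly of the points $\CE+\CO_p$. Let $Z$ be its closure. By Lemma~\ref{codim}, the map
\[a\colon\sU^{n-1}\times E\to Z,\qquad (y,p)\mapsto y+\CO_p,\]
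is finite, surjective and generically injective. So it is the normalization of $Z$. This recovers $E$ and the subvarieties $Z_p=a(\sU^{n-1}\times\{p\})$.

For $p\ne q$ we have $Z_p\cap Z_q=\sU^{n-2}+\CO_p+\CO_q$. This set is nonempty and irreducible, and its general point is $\CE+\CO_p+\CO_q$. By Lemma~\ref{values}(2), the points $p$ and $q$ are linked iff the general value of $\varphi$ on $Z_p\cap Z_q$ exceeds $2r-2$.

\smallskip
\emph{The case $r=1$.} Here $\dim\sU^m=2m$ for all $m\ge0$. Let $Z$ be the image of the finite map
\[a\colon\sU^{n-2}\times E\to\sU^n,\qquad (y,p)\mapsto y+\CO_p+\CO_{\rho p}.\]
It has codimension $3$, and $\varphi>0$ on $Z$ by Lemma~\ref{values}(2) and semicontinuity. By Lemma~\ref{values}(4), any other point with $\varphi>0$ has a simple summand of length $m>1$. As $\rho^2\ne\id$, we have $m\ge3$, so such points have codimension at least $4$ by Lemma~\ref{codim}. Thus $Z$ is the unique component of $\{\varphi>0\}$ of codimension $3$.

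Since $\rho^2\neq\id$, the map $a$ is generically injective, so it is the normalization of $Z$. We again recover $E$ and the subvarieties $Z_p=a(\sU^{n-2}\times\{p\})$.

For $p\ne q$, the set $\{p,\rho p,q,\rho q\}$ has three elements if $p$ and $q$ are linked, and four otherwise. In the first case $Z_p\cap Z_q$ is nonempty of dimension $2n-6$. In the second it is empty or has dimension $2n-8$. This recovers the linked pairs.

\smallskip
\emph{Conclusion.} In both cases an isomorphism of Uhlenbeck spaces gives an isomorphism $E\to E'$ preserving linked pairs. It conjugates $\rho$ to $\rho'$ or to $\rho'^{-1}$. After composing with an inversion of $E$ if necessary, we get $(E,\rho)\cong(E',\rho')$.

By Bondal and Polishchuk \cite{BP}, the category $\coh X_A$ depends only on the isomorphism class of the triple $(E,\mathcal L,\sigma^*\mathcal L)$, where $\mathcal L=\CO_E(1)$. Translations act transitively on line bundles of degree $3$, and $\sigma^*\mathcal L\otimes\mathcal L^{-1}\in\operatorname{Pic}^0E$ is determined by $\sigma^3=\rho$. Hence $\coh X_A\simeq\coh X_{A'}$.

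Finally, $\sU^n$ is the anticanonical model of the Gieseker space by Theorem~\ref{main}(3). For $r\ge2$, the complement of the locally free locus in the normal variety $\sU^n$ has codimension at least $3$ by Lemma~\ref{codim}. So $\sU^n$ is also the $\Proj$ of the anticanonical ring of that locus. \qed

\subsection{Proof of Corollary~\ref{KE}}
The variety $Y_0=S^n\PP^2$ is the quotient of $(\PP^2)^n$ by a finite group of isometries acting freely in codimension $1$. It has an orbifold K\"ahler--Einstein metric and is therefore K-polystable \cite{Be}. Its vector fields are the symmetric vector fields on $(\PP^2)^n$, so the identity component of $G_0=\operatorname{Aut}Y_0$ is $\mathrm{PGL}_3$.

By Theorem~\ref{main}, a family of planes containing the commutative plane gives a flat family of Gorenstein Fano varieties with canonical singularities containing $Y_0$. K-semistability is open in such families \cite{BLX}. The algebras $A^\tau$ with $\tau\ne0$ are all isomorphic and $A^0$ is commutative, which proves the first claim.

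The Sklyanin family contains the commutative plane at $(a:b:c)=(1:-1:0)$. The cyclic permutation of the $x_i$ and the substitution $x_j\mapsto e^{2\pi ij/3}x_j$ preserve the relations. They induce a fiberwise action of $\Gamma=(\mathbb Z/3)^2$ on the family of Uhlenbeck spaces. These two substitutions act irreducibly on $\C^3$, so the centralizer of $\Gamma$ in $G_0$ is finite.

By \cite{ABHX,AHR}, the stack of K-semistable Fano varieties has an \'etale chart $[W/G_0]$ at $Y_0$, with $W$ affine, which preserves stabilizers and closed points. The closed points are the K-polystable varieties. \'Etale locally near the commutative plane, our family is given by points $w_A\in W$, and the action of $\Gamma$ is given by a family of homomorphisms $\Gamma\to G_0$ fixing $w_A$. As $\Gamma$ is finite, the members of a connected family of such homomorphisms are conjugate. So they all have finite centralizer.

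By Luna's criterion \cite{Lu}, a point fixed by a reductive subgroup has a closed orbit iff its orbit under the centralizer of that subgroup is closed. Hence the orbit of $w_A$ is closed, and $\sU_A(1,0,n)$ is K-polystable. It has a weak K\"ahler--Einstein metric by \cite{LXZ}. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{ss}}
We adapt the arguments given for $A^\tau$ in \cite[Section 2]{FGIK}, where the slope computation is credited to S.~Kuleshov. To be able to dualize, we allow $-r<d<r$. For a sheaf $\CF$ put $\theta(\CF)=d\rk\CF-r\deg\CF$.

(1) Let $V'\subset W(T)$ be a subrepresentation with quotient $V''$. The long exact sequence of cohomology sheaves gives $\CH^{-1}(V')=0$ and $\CH^0(V')\cong\CH^{-1}(V'')$. Thus $K=\CH^0(V')$ is a subsheaf of a sum of copies of $\CO(-1)$, while $L=\CH^1(V')$ is a quotient of a sum of copies of $\CO(1)$. These sums are Mumford semistable, so $\deg K\le-\rk K$ and $\deg L\ge\rk L$. Therefore
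\[\theta(V')=\theta(K)-\theta(L)\ge(r+d)\rk K+(r-d)\rk L\ge0 .\]
If $\theta(V')=0$, then $K=0$ and $L$ has rank and degree $0$. In that case $V'=W(L)$ with $L\subset T$. This proves both claims.

(2) If $\CH^1(V)\ne0$, it has a simple Artin quotient $P$ by Section~\ref{facts}. This gives a nonzero map $V\to W(P)$, which is surjective by (1). In particular, $\CH^1$ of a stable representation is Artin, possibly zero. By d\'evissage, the same holds for every semistable representation.

The dual representation $V^\vee$ of $\mathbf Q_{A^{\rm op}}$ is semistable for the polarization attached to $(r,-d)$. So $\CH^1(V^\vee)$ has rank $0$. Linear algebra over the graded ring of fractions of $A$ shows that $\rk\CH^{-1}(V)=\rk\CH^1(V^\vee)$. As $\CH^{-1}(V)$ is torsion free, it vanishes.

(3) By (2) we have $V=V(\CF)$ with $\CF=\CH^0(V)$. Let $\CF'\subset\CF$ be the preimage of the part of slopes greater than $d/r$ in the Harder--Narasimhan filtration of $\CF$ modulo torsion. Put $\CF''=\CF/\CF'$.

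By \eqref{Q}, each of the sheaves $Q=\CO(2),Q_1,\CO(1)$ is a quotient of a sum of copies of $\CO(1)$ and a subsheaf of a sum of copies of $\CO(2)$. Since $-1<d/r<1$, we get
\[\Hom(Q,\CF'')=0,\qquad \Ext^2(Q,\CF')=\Hom(\CF',Q\otimes\omega)^\vee=0 .\]
The groups $\Hom(Q,\CF')$ and $\Ext^2(Q,\CF'')$ vanish because they do for $\CF$. Hence $\CF'$ and $\CF''$ correspond to representations, and $V(\CF')\subset V$.

Semistability gives $\theta(\CF')\ge0$. By the choice of $\CF'$, this is possible only if $\CF'$ has rank and degree $0$. Then $\Hom(\CO(1),\CF')=0$ forces $\CF'=0$. So $\CF$ is torsion free and Mumford semistable. \qed

\end{document}
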